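\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }

\begin{document}

\title{\bf Memorization with many classes: exact cost and black-box recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much a classifier with many classes and few examples per class must retain about its training set, and whether the retained data can be read out. For the hypercube cluster labeling task, Brown, Bun, Feldman, Smith and Talwar (2021) showed that a near-optimal model stores a constant fraction of the bits of the examples that are alone in their class. They conjectured that it stores essentially all of them, and left open whether these examples can be recovered efficiently.

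We prove the conjecture and answer the question in the affirmative. A single polynomial-time procedure, which sees only predicted labels, recovers all but a vanishing fraction of the bits of such examples from every near-optimal classifier. It needs one correctly classified fresh point of the class; without such a point it returns a short list of candidates. We also find the exact asymptotic trade-off between accuracy and memorization, for all accuracy levels, all signal strengths of the critical order, and classes of arbitrary fixed sizes. It is expressed through a quadratic rate--distortion function. Analogous results hold for normal features.
\end{abstract}

\section{Introduction}\label{sec:intro}

Trained models often retain details of individual training examples, and these details can sometimes be extracted (Carlini {\it et al.}, 2021). One explanation is that natural data consist of a great many groups, many of which appear in the training set only once or a few times (Feldman, 2020). A learner that has seen one example of a class cannot tell its significant features from its noise. This raises two questions. How much of the noise must an accurate model keep? And can a user of the model get it back?

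Brown {\it et al.} (2021) studied these questions in the {\em hypercube cluster labeling} task. There are $L$ classes of $d$-bit strings. Each class fixes a random fraction $\rho$ of the bits, and the other bits are fair coin tosses. An example that is alone in its class is called a singleton. With $L$ singletons, classification becomes possible at $d\rho^2\approx2\ln L$. At this level they proved that every near-optimal model contains $\Omega(Ld)$ bits of the sample. Their argument cannot give more than $Ld/(2\ln2)\approx0.72\,Ld$ bits. Their Conjecture 4.1 states that the constant can be raised to one, so that whole examples are memorized. They established such a statement for a different task, next-symbol prediction. They also pointed out that a bound on mutual information does not provide an efficient attack. They recovered singletons experimentally from logistic regression and neural networks, and left efficient recovery as a problem for further research.

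Feldman, Kornowski and Lyu (2025) extended the lower bounds to $n$ examples per cluster. For deciding membership in one cluster they obtained the orders $d/4^n$ on the hypercube and $d/n$ for normal features, tight up to logarithmic factors, and they treated mixtures of clusters as well. Feldman, Lyu and Talwar (2026) gave bounds for estimation problems. These works rest on linear strong data processing inequalities and determine orders of magnitude. Exact storage rates are known for the related identification systems of information theory (Westover and O'Sullivan, 2008; Tuncel, 2009; Tuncel and G\"und\"uz, 2014), including strong converses (Vu {\it et al.}, 2021). There the channel is fixed and $\ln L$ is determined up to $o(d)$, whereas here $\ln L$ is itself $o(d)$. Fano's inequality with the lemma of Wyner and Ziv (1973) gives the right constant for singletons when the accuracy tends to one. In the setting of the conjecture, however, the best accuracy tends to $1/2$, and that argument loses a constant factor.

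Reconstruction attacks on learned models typically use the parameters of a particular kind of model (Haim {\it et al.}, 2022) or knowledge of the rest of the sample (Balle, Cherubin and Hayes, 2022). Attacks that rely on accuracy alone are known for answers to counting queries (Dinur and Nissim, 2003) and for testing membership in convex optimization (Attias {\it et al.}, 2024). Levi and Dagan (2026) study the relation between membership inference and reconstruction. We know of no earlier recovery guarantee for cluster labeling that covers all learners.

This paper settles both problems of Brown {\it et al.} (2021). We begin with a non-asymptotic bound for a procedure that queries an arbitrary classifier. Starting from a correctly classified fresh point, it estimates the posterior mean $y$ of the class with squared error at most about $\|y\|^2-2\ln L$. Thus a large number of classes helps the attacker. At the threshold $d\rho^2\sim2\ln L$, the procedure uses $2d^2L$ label queries and recovers all but $o(d)$ bits of a singleton. The same bound limits the number of training examples that are compatible with a given classifier, and this yields the exact amount of memorization. In particular, a learner within $\epsilon$ of the best accuracy on $L$ singletons stores at least $(1-2\epsilon-o(1))Ld$ bits, and this is sharp.

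The procedure is a next-bit predictor in the spirit of Yao (1982). It is also a discrete form of the drift of F\"ollmer (1985), which Eldan (2018) used to approximate measures by mixtures of product measures. The counting step follows the image-size arguments of Ahlswede, G\'acs and K\"orner (1976). The new point is that the drift of the decision region of any accurate classifier must follow the training data, with a sharp constant.

Section \ref{sec:proc} describes the procedure and its non-asymptotic guarantees. Section \ref{sec:asymp} contains the asymptotic results, and Section \ref{sec:normal} extends them to normal features. Two special cases are worked out in Section \ref{sec:examples}, and Section \ref{sec:remarks} concludes. Proofs are collected in the Appendix.

\section{Reconstruction procedure}\label{sec:proc}

\subsection{Notation and preliminaries}

Information is measured in nats and $\|\cdot\|$ is the Euclidean norm. For $y\in[-1,1]^d$, let $P_y$ be the product distribution on $\{-1,1\}^d$ with mean $y$, and let $E_y$ be its expectation. Then $P_0$ is uniform and
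$$
\Lambda_y(z)=\ln\frac{P_y(z)}{P_0(z)}=\sum_{j=1}^d\ln(1+y_jz_j).
$$

Class $l=1,\ldots,L$ has a mean $\theta_l\in[-1,1]^d$, where all the $\theta_{lj}$ are independent random variables. Given $\theta$, the training set $X$ consists of independent vectors
\begin{equation}\label{eq:model}
X_{li}\sim P_{\theta_l},\qquad l=1,\ldots,L;\quad i=1,\ldots,n_l.
\end{equation}
The sizes $n_l$ may be random and independent of $\theta$. In that case all information quantities are conditional on them.

A {\em learner} is any randomized map from $X$ to a model $M$. The model defines a classifier $\psi$, which may use fresh randomness at every call. Put $f_l(z)=P(\psi(z)=l\mid M)$. A test pair consists of an independent uniform label $J$ and a point $Z\sim P_{\theta_J}$. The {\em accuracy} of the learner is $P(\psi(Z)=J)$. The learner is {\em $\epsilon$-suboptimal} if its accuracy is within $\epsilon$ of the best possible. Following Brown {\it et al.} (2021), we measure {\em memorization} by $I(X;M\mid\theta)$. Since $\theta\to X\to M$ is a Markov chain, this equals $I(X;M)-I(\theta;M)$.

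Let $y_l=E(\theta_l\mid X)$. Given $X$, the $\theta_{lj}$ are still independent, and $M$ says nothing more about them. Hence
\begin{equation}\label{eq:pred}
Z\sim P_{y_J}\quad\mbox{given }(X,M,J).
\end{equation}

Hypercube cluster labeling is the case
\begin{equation}\label{eq:hc}
P(\theta_{lj}=0)=1-\rho,\qquad P(\theta_{lj}=1)=P(\theta_{lj}=-1)=\rho/2.
\end{equation}
For a class of size $n\ge1$, let $S_{lj}$ be the common value of the $j$-th bits of its examples if they all agree, and zero otherwise. The $S_{lj}$ are independent and symmetric, and Bayes' formula gives
\begin{equation}\label{eq:S}
P(S_{lj}\ne0)=\tilde q_n=\rho+(1-\rho)2^{1-n},\qquad y_l=\beta_nS_l,\qquad\beta_n=\rho/\tilde q_n.
\end{equation}
For a singleton, $y_l=\rho X_{l1}$. Estimating $y_l$ then amounts to recovering the example, including all its irrelevant bits.

\subsection{Oracle reconstruction}

Suppose for the moment that we can compute averages of $f_l$ exactly. With $U\sim P_0$, define
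$$
F^\pm_{lj}(z)=E\,f_l(z_1,\ldots,z_{j-1},\pm1,U_{j+1},\ldots,U_d),
$$
where $M$ is held fixed. Let $m_l(z)$ be the vector with coordinates
\begin{equation}\label{eq:m}
m_{lj}(z)=\frac{F^+_{lj}(z)-F^-_{lj}(z)}{F^+_{lj}(z)+F^-_{lj}(z)+2/L},\qquad j=1,\ldots,d.
\end{equation}
This is the conditional mean of the $j$-th bit, given the previous bits, under the distribution proportional to $f_l+1/L$.

Fix $\alpha,t\in(0,1)$, put $b=\ln(1/\alpha)$ and define
\begin{equation}\label{eq:D}
\lambda(y)=\frac{\|y\|^2}2+\frac13\sum_{j=1}^dy_j^4+2\|y\|\sqrt b,\qquad
D(y)=\frac2{1-t}\left(\lambda(y)-\ln L+\frac{2b}t\right).
\end{equation}

\begin{theorem}\label{th:oracle}
In the model (\ref{eq:model}), every learner satisfies
$$
P\left(\psi(Z)=J,\ \|m_J(Z)-y_J\|^2>D(y_J)\right)\le4\alpha.
$$
\end{theorem}

When the coordinates of $y$ are small and $\|y\|^2$ is of the order $\ln L$, the main part of $D(y)$ is $\|y\|^2-2\ln L$. The zero estimate has squared error $\|y\|^2$. So a correct choice among $L$ classes reduces the attacker's error by about $2\ln L$, whichever way the classifier was built.

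\subsection{Reconstruction from queries}

Estimate each $F^\pm_{lj}(z)$ by drawing $K$ independent uniform completions, submitting them to $\psi$, and recording the fraction that receive the label $l$. Substituting these estimates in (\ref{eq:m}) gives a vector $\hat m_l(z)$. This takes $2dK$ non-adaptive queries. Let
$$
r(y)=\sqrt{\max(D(y),0)}+\sqrt{\frac{dL}{2\alpha K}}.
$$

\begin{theorem}\label{th:query}
For every fixed $M$, $l$ and $z$, one has $E\|\hat m_l(z)-m_l(z)\|^2\le dL/(2K)$. Consequently, in the model (\ref{eq:model}) every learner satisfies
$$
P\left(\psi(Z)=J,\ \|\hat m_J(Z)-y_J\|>r(y_J)\right)\le5\alpha.
$$
\end{theorem}

The procedure does not use the prior, the learning algorithm or any training example. For a singleton in the model (\ref{eq:hc}), each wrong sign costs at least $\rho^2$ in squared error, so
\begin{equation}\label{eq:hamming}
\#\{j:\ {\rm sign}(\hat m_{lj})\ne X_{l1j}\}\le\|\hat m_l/\rho-X_{l1}\|^2.
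\end{equation}
The fresh point $Z$ by itself reveals very little: on average it agrees with the singleton in a fraction $(1+\rho)/2$ of the bits.

\subsection{Reconstruction without a test point}

The attacker can also supply its own starting points. Draw $N$ independent uniform points. For each such point $z$, query its label $l=\psi(z)$ and compute $\hat m_l(z)$. We call the $N$ resulting vectors the {\em candidates}, each carrying its label.

\begin{theorem}\label{th:blind}
In the model (\ref{eq:model}), every learner satisfies
$$
P\big(\psi(Z)=J,\ \lambda(y_J)\le\ln(\alpha N),\ \mbox{no candidate labeled $J$ is within $r(y_J)$ of $y_J$}\big)\le6\alpha.
$$
\end{theorem}

Here the attacker does not see $(J,Z)$. The test pair only weights each class by the accuracy attained on it.

\section{Asymptotic analysis}\label{sec:asymp}

We now turn to the model (\ref{eq:hc}) and assume that
\begin{equation}\label{eq:regime}
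L\to\infty,\qquad\frac d{\ln L}\to\infty,\qquad\frac{d\rho^2}{2\ln L}\to\kappa\in(0,\infty).
\end{equation}
In particular, $\rho\to0$. We also assume that the expected fraction of classes of size $n$ tends to $\pi_n$, where $\sum_{n\ge0}\pi_n=1$.

\begin{theorem}\label{th:recover}
Let $\kappa\ge1$, $\eta>0$ and $K=dL$. For every sequence of learners,
$$
P\left(\psi(Z)=J,\ n_J=1,\ \|\hat m_J(Z)/\rho-X_{J1}\|^2>(1-1/\kappa+\eta)\,d\right)\to0.
$$
The same holds with $\hat m_J(Z)$ replaced by the best candidate labeled $J$ among $N=\lceil L^{\kappa+\eta}\rceil$ candidates, where the absence of such a candidate counts as a failure.
\end{theorem}

By (\ref{eq:hamming}), at $\kappa=1$ only $o(d)$ bits are recovered incorrectly.

To describe memorization, let $q_n=2^{1-n}$ and
$$
c(x)=\frac{1+x}2\ln(1+x)+\frac{1-x}2\ln(1-x)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}.
$$
With $\Phi$ the standard normal distribution function, put
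\begin{equation}\label{eq:pn}
p_n=\lim_{L\to\infty}\Phi\left(\frac{d\,\tilde q_n\,c(\beta_n)-\ln L}{\sqrt{d\rho^2/q_n}}\right),\qquad a^*=\sum_{n\ge1}\pi_np_n.
\end{equation}
The number $p_n$ will turn out to be the best accuracy on classes of size $n$. Since $d\tilde q_nc(\beta_n)\sim(\kappa/q_n)\ln L$, we have $p_n=1$ if $q_n<\kappa$ and $p_n=0$ if $q_n>\kappa$. If $q_n=\kappa$, we assume that the limit exists, as it always does along a subsequence.

Let $S$ equal $\pm1$ with probability $q_n/2$ each, and zero otherwise. For $q_n\le\kappa$ define
\begin{equation}\label{eq:R}
R_n=\min\left\{I(S;V):\ E(S-V)^2\le\delta_n\right\},\qquad\delta_n=q_n-q_n^2/\kappa.
\end{equation}
This is the quadratic rate--distortion function of $S$ at $\delta_n$. Finally, for $0\le a\le a^*$ let
\begin{equation}\label{eq:LP}
\cM(a)=\min\Big\{\sum_n\tau_nR_n:\ \sum_n\tau_np_n\ge a,\ \ 0\le\tau_n\le\pi_n\Big\},
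\end{equation}
where the sums run over $n\ge1$ with $q_n\le\kappa$.

\begin{theorem}\label{th:main}
The best possible accuracy tends to $a^*$. For $0\le a\le a^*$, every sequence of learners with accuracy at least $a-o(1)$ satisfies
$$
I(X;M\mid\theta)\ge(\cM(a)-o(1))\,Ld,
$$
and some such sequence satisfies $I(X;M\mid\theta)\le(\cM(a)+o(1))\,Ld$.
\end{theorem}

Thus, to first order, an optimal learner either discards a class of size $n$ or keeps $dR_n$ nats about it. Coding several classes together brings no gain. The costs $R_n$ can be evaluated as follows.

\begin{proposition}\label{prop:R}
If $\kappa\ge1$, then $R_1=c(\kappa^{-1/2})$. For every $n$ with $q_n\le\kappa$,
$$
\frac{(n-1)\ln2}{\kappa\,4^{n-1}}\le R_n\le\frac{n\ln2+1}{\kappa\,4^{n-1}}.
$$
\end{proposition}

The learner that attains $\cM(a)$ also shows that the error in Theorem \ref{th:recover} cannot be reduced, even with the full model and unlimited computation.

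\begin{proposition}\label{prop:opt}
Let all $n_l=1$, $\kappa>1$ and $\eta>0$. There are learners with accuracy tending to one such that every estimator $v=v(M,J,Z)$ satisfies $P(\|v-X_{J1}\|^2<(1-1/\kappa-\eta)d)\to0$.
\end{proposition}

We can now state the result on whole examples. Let $X^{[n]}$ denote the data from the classes of size $n$.

\begin{corollary}\label{cor:whole}
Let $d/\ln L\to\infty$ and $d\rho^2=2\ln L+o(\sqrt{\ln L})$. Every $\epsilon$-suboptimal learner, where $\epsilon$ may depend on $L$, satisfies
$$
I(X^{[1]};M\mid\theta)\ge(\pi_1-2\epsilon-o(1))\,Ld\ln2.
$$
Moreover, fix $\eta>0$ and take $K=dL$, $N=\lceil L^{1+\eta}\rceil$. The expected number of singletons that lie within Hamming distance $\eta d$ of the sign vector of a candidate with the right label is at least $(\pi_1-2\epsilon-o(1))L$.
\end{corollary}

On average there are $(\pi_1+o(1))L$ singletons, of $d$ bits each. So as $\epsilon\to0$, almost all their bits are stored, and almost all of them appear, up to a small error, on a list computed in polynomial time.

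\section{Normal features}\label{sec:normal}

The argument is not tied to binary data. Consider a multi-class version of the Gaussian model of Feldman, Kornowski and Lyu (2025):
\begin{equation}\label{eq:gauss}
\theta_l\sim N(0,\rho I_d),\qquad X_{li}\mid\theta\sim N(\theta_l,(1-\rho)I_d),\qquad i=1,\ldots,n.
\end{equation}
The classes are independent and $n$ is fixed. The test point is again a fresh example from a uniformly chosen class. Now $y_l=E(\theta_l\mid X)$ is a known multiple of the sample mean of class $l$.

\begin{theorem}\label{th:gauss}
In the model (\ref{eq:gauss}), assume (\ref{eq:regime}), $d/(\ln L)^2\to\infty$ and $n\kappa\ge1$.

(i) There is a procedure that takes $(J,Z)$, makes $dL^6$ label queries and polynomially many arithmetic operations, and returns $\hat m$ such that, for all learners and every $\eta>0$,
$$
P\left(\psi(Z)=J,\ \|\hat m-y_J\|^2>\left(1-\frac1{n\kappa}+\eta\right)\|y_J\|^2\right)\to0.
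$$

(ii) If $n\kappa>1$, Theorem \ref{th:main} holds with $a^*=1$ and
$$
\cM(a)=\frac a2\,\ln\frac{n\kappa}{n\kappa-1}.
$$
If $n\kappa=1$, then $I(X;M\mid\theta)/(Ld)\to\infty$ whenever the accuracy stays away from zero.
\end{theorem}

At the threshold, therefore, no bounded number of bits per class and feature is enough.

\section{Examples}\label{sec:examples}

\subsection{One example per class}

Let all $n_l=1$ and $\rho^2=(2\ln(CL)-\ln\ln L)/d$, with a constant $C>1$ and $d\ge L^{0.1}$. This is the task Singletons$(L,q_{HC})$ of Brown {\it et al.} (2021). Corollary \ref{cor:whole} gives, for every $\epsilon$-suboptimal learner,
$$
I(X;M)\ge I(X;M\mid\theta)\ge(1-2\epsilon-o(1))\,Ld\ \mbox{ bits},
$$
which proves their conjecture. Here $p_1=1/2$ and $\cM(1/2-\epsilon)=(1-2\epsilon)\ln2$ for $\epsilon\le1/2$. So the bound is asymptotically attained by discarding a fraction $2\epsilon$ of the examples and keeping the others verbatim. The earlier constant $1/(2\ln2)$ corresponds to keeping only the first term of the series for $c(1)=\ln2$.

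Above the threshold, accuracy tending to one requires a fraction $c(\kappa^{-1/2})/\ln2$ of the bits. This is about $0.40$ for $\kappa=2$ and $0.19$ for $\kappa=4$.

\subsection{Uniformly labeled sample}

Keep the same $\rho$ and $d$, and draw $L$ training examples with independent uniform labels. Then $\pi_n=e^{-1}/n!$, $p_1=1/2$ and $p_n=1$ for $n\ge2$, so $a^*=1-3/(2e)$. The cost per unit of accuracy, $R_n/p_n$, is $2\ln2$ for singletons and at most $\ln3$ for larger classes. Hence singletons are discarded first, and
$$
\cM(a^*-\epsilon)=e^{-1}\sum_{n\ge1}\frac{R_n}{n!}-2\epsilon\ln2,\qquad0\le\epsilon\le\frac1{2e}.
$$

\section{Concluding remarks}\label{sec:remarks}

With $L$ classes, a typical decision region occupies about a fraction $1/L$ of the space or less. Such a small region can capture fresh points of its class only if it is aligned with the training examples, and the alignment can be detected by queries. Near the classification threshold this forces whole examples to be stored and exposed. Hiding the parameters or the confidence scores of a model gives no protection in this setting, because the attack uses only labels.

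Our results assume independent features and uniform test labels. If the test label has probabilities at most $C/L$, the proof of Theorem \ref{th:oracle} gives the bound $(3+C)\alpha$ in place of $4\alpha$. Theorem \ref{th:main} determines memorization up to $o(Ld)$, so it does not give the order of magnitude when the class sizes grow with $L$. We have not tried to minimize the number of queries.

\section{Appendix}

We use standard facts on entropy and types, as in Csisz\'ar and K\"orner (2011), and two lemmas that are essentially known. The first is the binary case of Pinsker's inequality for R\'enyi divergence (Gilardoni, 2010). The second is the strong converse of rate--distortion theory for a varying source. Short proofs of all the lemmas are at the end.

\begin{lemma}\label{lem:renyi}
For $y\in[-1,1]$, $m\in(-1,1)$ and $t\in(0,1)$,
$$
\sum_{z=\pm1}\left(\frac{1+yz}2\right)^{1-t}\left(\frac{1+mz}2\right)^t\le\exp\left\{-\frac{t(1-t)}2(y-m)^2\right\}.
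$$
\end{lemma}

For a fixed $n\ge1$, call $\xi\in\{-1,0,1\}^d$ {\em typical} if the numbers of its entries equal to $1$ and to $-1$ are both within $\sqrt{d/\rho}$ of $d\tilde q_n/2$. Under (\ref{eq:regime}), $\sqrt{d/\rho}=o(d)$. By Chebyshev's inequality, the vector $S_l$ of a class of size $n$ is typical with probability at least $1-\rho$.

\begin{lemma}\label{lem:ball}
Assume (\ref{eq:regime}). Let $n_l=n$, $q_n\le\kappa$ and $\delta^{(L)}\to\delta_n$. Then
$$
\sup_{v\in\mathbb R^d}P\left(S_l\mbox{ is typical},\ \|S_l-v\|^2\le d\delta^{(L)}\right)\le e^{-d(R_n-o(1))}.
$$
\end{lemma}

Throughout the proofs we write
$$
u_l=L\,E_0f_l,\qquad A_l=E_{y_l}f_l.
$$
Since $\sum_lf_l=1$, we have $\sum_lu_l=L$. By (\ref{eq:pred}), $A_l$ is the accuracy on class $l$ given $(X,M)$.

\pf{Theorem \ref{th:oracle}}
Fix $M$, $l$ and an arbitrary $y\in[-1,1]^d$, and define
$$
\cG_l(y)=\left\{z:\ \|m_l(z)-y\|^2\le D(y),\ \Lambda_y(z)\le\lambda(y)\right\}.
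$$
We show that
\begin{equation}\label{eq:key}
E_y\left[f_l\,\one_{\cG_l(y)^c}\right]\le\alpha(3+u_l).
\end{equation}
Taking $y=y_l$ and averaging over $l$ and $(X,M)$ then proves the theorem.

Let $g=f_l+1/L$ and $Q(z)=g(z)P_0(z)/E_0g$. By (\ref{eq:m}), $Q(z)=\prod_j(1+m_{lj}(z)z_j)/2$, where $m_{lj}(z)\in(-1,1)$ depends only on $z_1,\ldots,z_{j-1}$. Summing over $z_d,z_{d-1},\ldots,z_1$ in turn and applying Lemma \ref{lem:renyi} at each step, we get
\begin{equation}\label{eq:super}
E_y\exp\left\{t\left(\ln\frac{g(Z)}{E_0g}-\Lambda_y(Z)\right)+\frac{t(1-t)}2\|m_l(Z)-y\|^2\right\}\le1.
\end{equation}
We remove three sets of points.

The first is the set where the exponent in (\ref{eq:super}) exceeds $b$. By Markov's inequality, its $P_y$-probability is at most $\alpha$.

The second is the set where $\Lambda_y>\lambda(y)$. Since $\ln(1+x)\le x-x^2/2+x^3/3$,
$$
\Lambda_y(Z)\le\frac{\|y\|^2}2+\frac13\sum_jy_j^4+\sum_j\left(y_j+\frac{y_j^3}3\right)(Z_j-y_j).
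$$
By Hoeffding's inequality, the last sum exceeds $\frac43\|y\|\sqrt{2b}$ with probability at most $\alpha$. As $\frac43\sqrt2<2$, the second set also has probability at most $\alpha$.

The third is the set where $g/E_0g<\alpha L$. On it $f_l\le g<\alpha(1+u_l)$, so it contributes at most $\alpha(1+u_l)$ to $E_yf_l$.

Outside these sets, $\Lambda_y(z)\le\lambda(y)$ and
$$
t\,(\ln L-b-\lambda(y))+\frac{t(1-t)}2\|m_l(z)-y\|^2\le b.
$$
Since $b+b/t\le2b/t$, such a point belongs to $\cG_l(y)$. This proves (\ref{eq:key}). For later use, note that the second condition in the definition of $\cG_l(y)$ gives
\begin{equation}\label{eq:change}
E_0\left[f_l\,\one_{\cG_l(y)}\right]\ge e^{-\lambda(y)}E_y\left[f_l\,\one_{\cG_l(y)}\right].
\end{equation}

\pf{Theorem \ref{th:query}}
Fix $j$ and drop the indices. The estimates $\hat F^\pm$ are unbiased with variances at most $F^\pm/K$. From $(1-\hat m)(\hat F^++1/L)=(1+\hat m)(\hat F^-+1/L)$ we obtain, with $F=F^++F^-$,
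$$
(\hat m-m)(F+2/L)=(1-\hat m)(\hat F^+-F^+)-(1+\hat m)(\hat F^--F^-).
$$
Since $(1-\hat m)^2+(1+\hat m)^2\le4$ and $(F+2/L)^2\ge8F/L$, the Cauchy--Schwarz inequality gives
$$
E(\hat m-m)^2\le\frac{4F}{K(F+2/L)^2}\le\frac L{2K}.
$$
Summing over $j$ proves the first claim. The second follows from Markov's inequality, the triangle inequality and Theorem \ref{th:oracle}.

\pf{Theorem \ref{th:blind}}
Condition on $(X,M)$ and on $J=l$, where $\lambda(y_l)\le\ln(\alpha N)$. Put $\gamma=E_{y_l}[f_l\one_{\cG_l(y_l)}]$. By (\ref{eq:change}), a uniform point falls in $\cG_l(y_l)$ and receives the label $l$ with probability at least $\gamma/(\alpha N)$. So the probability that none of the $N$ points does this is at most $e^{-\gamma/\alpha}$. If some point does, the first such point gives a candidate within $r(y_l)$ of $y_l$, except with probability $\alpha$, by the first claim of Theorem \ref{th:query}.

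The candidates are conditionally independent of $(Z,\psi(Z))$. Hence, by (\ref{eq:key}), the conditional probability of the event in the theorem is at most
$$
A_l\left(e^{-\gamma/\alpha}+\alpha\right)\le(A_l-\gamma)+\gamma e^{-\gamma/\alpha}+\alpha\le\alpha(5+u_l).
$$
Averaging over $l$ gives $6\alpha$.

\medskip
In all the remaining proofs we take
\begin{equation}\label{eq:choice}
\alpha=t=(\ln L)^{-1/2},\qquad\mbox{so that}\quad b=\tfrac12\ln\ln L\quad\mbox{and}\quad b/t=o(\ln L).
\end{equation}

\pf{Theorem \ref{th:recover}}
For a singleton, $\|y_l\|^2=d\rho^2\sim2\kappa\ln L$ and $\sum_jy_{lj}^4=d\rho^4=o(\ln L)$. Also $dL/(2\alpha K)=o(\ln L)$. Therefore
$$
\lambda(y_l)=(\kappa+o(1))\ln L,\qquad\frac{r(y_l)^2}{d\rho^2}\to1-\frac1\kappa.
$$
In particular, $\lambda(y_l)\le\ln(\alpha N)$ for large $L$. Now apply Theorems \ref{th:query} and \ref{th:blind}.

\pf{Theorem \ref{th:main}}
We need one more lemma.

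\begin{lemma}\label{lem:clt}
For fixed $n\ge1$ and $y=\beta_n\xi$, both probabilities $P_y(\Lambda_y>\ln L\pm b)$ tend to $p_n$, uniformly over typical $\xi$.
\end{lemma}

{\em Lower bound.} Condition on the class sizes and fix $n\ge1$. The $o(1)$ terms in (\ref{eq:NP})--(\ref{eq:infon}) depend neither on the learner nor on the sizes. For a class $l$ of size $n$, define a set that depends only on $M$:
$$
B_l=\left\{\xi\mbox{ typical}:\ E_{\beta_n\xi}f_l\ge\alpha(4+u_l)\right\}.
$$
Put
$$
T_n=\frac1L\sum_{l:\,n_l=n}P(S_l\in B_l),\qquad a_n=P(\psi(Z)=J,\ n_J=n).
$$
We bound both accuracy and memorization in terms of $T_n$.

For any $y$ we have $E_y[f_l\one\{\Lambda_y\le\ln L-b\}]\le\alpha L\,E_0f_l=\alpha u_l$. So, by Lemma \ref{lem:clt},
\begin{equation}\label{eq:NP}
A_l\le p_n+o(1)+\alpha u_l\qquad\mbox{if $S_l$ is typical}.
\end{equation}
Together with the definition of $B_l$, this shows that in all cases
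$$
A_l\le p_n\one\{S_l\in B_l\}+o(1)+\alpha(4+u_l)+\one\{S_l\mbox{ is not typical}\}.
$$
Averaging and using $\sum_lu_l=L$, we get
\begin{equation}\label{eq:acc}
a_n\le p_nT_n+o(1).
\end{equation}
Empty classes have $y_l=0$ and $A_l=u_l/L$, so $a_0\le1/L$.

Next let $q_n\le\kappa$. We show that $B_l$ is small for every $M$. Uniformly over typical $\xi$, the vector $y=\beta_n\xi$ satisfies
$$
\|y\|^2\sim\frac{2\kappa}{q_n}\ln L,\qquad\lambda(y)\sim\frac\kappa{q_n}\ln L,\qquad
\frac{D(y)}{d\beta_n^2}\to\frac{q_n^2}\kappa\left(\frac\kappa{q_n}-1\right)=\delta_n.
$$
If $\xi\in B_l$, then (\ref{eq:key}) gives $E_y[f_l\one_{\cG_l(y)}]\ge\alpha$, and (\ref{eq:change}) gives $P_0(\cG_l(y))\ge\alpha e^{-\lambda(y)}$. Hence there are a constant $C$ and a sequence $\delta^{(L)}\to\delta_n$ such that
$$
P_0\left\{z:\ \|m_l(z)/\beta_n-\xi\|^2\le d\delta^{(L)}\right\}\ge L^{-C}\qquad\mbox{for all }\xi\in B_l.
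$$
Let $S'$ be a copy of $S_l$ independent of $M$. Integrate the last inequality over $\xi=S'$ on the event $S'\in B_l$, change the order of integration, and apply Lemma \ref{lem:ball} for each $z$ with $v=m_l(z)/\beta_n$. Since $\ln L=o(d)$,
\begin{equation}\label{eq:small}
P(S'\in B_l\mid M)\le L^Ce^{-d(R_n-o(1))}=e^{-d(R_n-o(1))}.
\end{equation}
Now $I(S_l;M)$ is the Kullback--Leibler divergence between the laws of $(S_l,M)$ and $(S',M)$. By data processing,
$$
I(S_l;M)\ge P(S_l\in B_l)\ln\frac1{P(S'\in B_l)}-\ln2\ge d\left(P(S_l\in B_l)R_n-o(1)\right).
$$
The $S_l$ are independent functions of the data, so $I(X^{[n]};M)\ge\sum_{l:\,n_l=n}I(S_l;M)$. Moreover, $I(X^{[n]};\theta)\le H(\theta)=o(Ld)$, because $\rho\to0$. Therefore
\begin{equation}\label{eq:infon}
I(X^{[n]};M\mid\theta)\ge I(X^{[n]};M)-I(X^{[n]};\theta)\ge Ld\,(T_nR_n-o(1)).
\end{equation}

Inequalities (\ref{eq:acc}) and (\ref{eq:infon}) are linear, so they remain true after averaging over the sizes. From now on $a_n$ and $T_n$ denote these averages, and $T_n\le\pi_n+o(1)$. The blocks $X^{[n]}$ are independent given $\theta$. Hence, for every fixed $n_0$,
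$$
P(\psi(Z)=J)\le\sum_{n=1}^{n_0}p_nT_n+\sum_{n>n_0}\pi_n+o(1),\qquad
\frac{I(X;M\mid\theta)}{Ld}\ge\sum_{1\le n\le n_0,\ q_n\le\kappa}T_nR_n-o(1).
$$
Every subsequence has a further one along which each $T_n$ tends to some $\tau_n\in[0,\pi_n]$. Pass to this limit and then let $n_0\to\infty$. We find that the accuracy is at most $a^*+o(1)$, that $(\tau_n)$ is feasible in (\ref{eq:LP}), and that the stated lower bound holds.

\medskip
{\em Upper bound.} Fix $n_0$, $\eta>0$ and a minimizer $(\tau_n)$ in (\ref{eq:LP}). For each $n\le n_0$ with $q_n\le\kappa$ we choose a channel $S\to V$ with finitely many outputs.

If $q_n=\kappa$, take $V=S$, so that $I(S;V)=R_n$. If $q_n<\kappa$, then $\delta_n>0$, and the rate--distortion function, being finite and convex, is continuous there. Taking a slightly smaller distortion and rounding the output, we obtain a channel with $I(S;V)<R_n+\eta$ and $E(S-V)^2<\delta_n$. For this channel
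\begin{equation}\label{eq:strict}
E\left[E(S\mid V)^2\right]\ge q_n-E(S-V)^2>q_n^2/\kappa.
\end{equation}
Both $I(S;V)$ and the left side of (\ref{eq:strict}) are continuous in the law of $S$, and $\tilde q_n\to q_n$.

The learner keeps each class of such a size $n$ independently with probability $\tau_n/\pi_n$ (zero if $\pi_n=0$), and discards all other classes. For a kept class it passes the coordinates of $S_l$ independently through the channel and stores the output $V_l$. Thus
$$
I(X;M\mid\theta)\le I(X;M)\le Ld\,(\cM(a)+\eta+o(1)).
$$
Put $w_{lj}=\beta_nE(S_{lj}\mid V_{lj})$. The classifier is the threshold decoder of Shannon (1957). It returns the first kept class with $\Lambda_{w_l}(z)>\ln L+b$, and the label $1$ if there is none.

For $l\ne J$, the point $Z$ is uniform and independent of $w_l$, and $E_0e^{\Lambda_{w_l}}=1$. By Markov's inequality and the union bound, some wrong class passes the threshold with probability at most $\alpha$.

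Suppose that class $J$ is kept and has size $n$. If $q_n=\kappa$, it passes with probability $p_n+o(1)$ by Lemma \ref{lem:clt}. If $q_n<\kappa$, note that $Z\sim P_{w_J}$ given $V_J$. So $\Lambda_{w_J}(Z)$ is a sum of $d$ independent terms of size $O(\rho)$, with mean $d\,Ec(w_{J1})\ge d\,Ew_{J1}^2/2$. By (\ref{eq:strict}), this mean exceeds $(1+\gamma)\ln L$ for some $\gamma>0$ and all large $L$. The variance is $O(d\rho^2)=O(\ln L)$, so the class passes with probability tending to $1=p_n$.

The accuracy is therefore at least $\sum_{n\le n_0}\tau_np_n-o(1)$. Letting $n_0\to\infty$ and $\eta\to0$ slowly enough with $L$ gives the upper bound. The case $a=a^*$ shows that the best accuracy tends to $a^*$.

\pf{Proposition \ref{prop:R}}
Write $q=q_n$. Replacing $V$ by $E(S\mid V)$ increases neither the distortion nor the information. So $R_n$ is the minimum of $I(S;V)$ subject to $E[E(S\mid V)^2]\ge q^2/\kappa$.

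For $n=1$, $I(S;V)=Ec(E(S\mid V))$. The function $x\mapsto c(\sqrt x)$ is convex and increasing, so $R_1\ge c(\kappa^{-1/2})$ by Jensen's inequality. A binary symmetric channel with correlation $\kappa^{-1/2}$ gives equality.

For the general upper bound, let $V=S$ with probability $q/\kappa$, and $V=0$ otherwise. With $x=q^2/\kappa$ we have $P(V\ne0)=E[E(S\mid V)^2]=x$, and
$$
I(S;V)\le x\ln\frac2q+(1-x)\ln\frac1{1-x}\le x\,(n\ln2+1).
$$

For the lower bound, let $n\ge2$ and $\ell=\ln(1/q)$. For $k\ge1$ we have $q\ell^k\le(k/e)^k\le k!/\sqrt{2\pi k}$ and $\binom{2k}k\ge4^k/(2\sqrt k)$. Hence $q(4\ell)^kk!\le(2k)!$, and
$$
Ee^{xS}=1+q\sum_{k\ge1}\frac{x^{2k}}{(2k)!}\le e^{x^2/(4\ell)}\qquad\mbox{for all real }x.
$$
By the variational formula for divergence, any law with mean $v$ has divergence at least $\sup_x(xv-x^2/(4\ell))=\ell v^2$ from the law of $S$. Thus $I(S;V)\ge\ell\,E[E(S\mid V)^2]\ge\ell q^2/\kappa$.

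\pf{Proposition \ref{prop:opt}}
Use the learner constructed in the proof of Theorem \ref{th:main}. Keep all classes and take a binary symmetric channel whose correlation $x<1$ satisfies $1/\kappa<x^2<1/\kappa+\eta$. Then (\ref{eq:strict}) holds, so the accuracy tends to one.

Given $(M,J,Z)$, the bits of $X_{J1}$ are independent with means $\pm x+O(\rho)$. We may assume that $v\in[-1,1]^d$. The terms $(v_j-X_{J1j})^2$ are then conditionally independent and bounded, with means at least $1-x^2-O(\rho)$. Chebyshev's inequality gives the claim.

\pf{Corollary \ref{cor:whole}}
Here $\kappa=1$ and $R_1=\ln2$. It suffices to consider subsequences along which $p_1$ exists. Since $d\,c(\rho)\ge d\rho^2/2=\ln L+o(\sqrt{\ln L})$, we have $p_1\ge1/2$.

The accuracy is at least $a^*-\epsilon-o(1)$ by Theorem \ref{th:main}. It is at most $a_1+\sum_{n\ge2}\pi_np_n+o(1)$ by (\ref{eq:acc}). Hence
$$
a_1/p_1\ge\pi_1-2\epsilon-o(1).
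$$
The first claim now follows from (\ref{eq:acc}) and (\ref{eq:infon}) with $n=1$.

Let ${\cal E}_l$ be the event that $n_l=1$ and $X_{l1}$ is recovered in the stated sense. Theorem \ref{th:recover} and (\ref{eq:hamming}), followed by (\ref{eq:NP}), give
$$
a_1\le\frac1L\sum_lE\left[A_l\one_{{\cal E}_l}\right]+o(1)\le\frac{p_1}L\sum_lP({\cal E}_l)+o(1),
$$
which proves the second claim.

\pf{Theorem \ref{th:gauss}}
Now let $P_y=N(y,I_d)$ and $\Lambda_y(z)=y^Tz-\|y\|^2/2$, and omit the fourth powers from (\ref{eq:D}). By normal conditioning, $y_l=\beta S_l$, where $S_l\sim N(0,I_d)$ and $\beta^2=n\rho^2/(1+(n-1)\rho)$. Given $(X,M,J)$, the test point has the law $N(y_J,(1-\beta^2)I_d)$. Its divergence from $P_{y_J}$ is $O(d\beta^4)=o(1)$. So we may use (\ref{eq:pred}) at the cost of $o(1)$ in every probability.

{\em The basic inequality.} Fix $M,l,y$ and put $g=f_l+1/L$. Let $W_s$, $0\le s\le1$, be a Brownian bridge from $0$ to $Z$, generated with independent randomness. If $Z\sim P_y$, then $W^0_s=W_s-sy$ is a standard Brownian motion. With $U\sim P_0$, define
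$$
G(s,w)=E\,g(w+\sqrt{1-s}\,U),\qquad\mu_s=\nabla\ln G(s,W_s),\qquad m_l=\int_0^1\mu_s\,ds.
$$
Differentiating the normal density gives
\begin{equation}\label{eq:ratio}
\sqrt{1-s}\,\mu_s=\frac{E_U[f_l(W_s+\sqrt{1-s}\,U)\,U]}{E_U[f_l(W_s+\sqrt{1-s}\,U)]+1/L}.
\end{equation}
The numerator has norm at most one, so $\|\mu_s\|\le L/\sqrt{1-s}$ and $m_l$ is well defined. For $s<1$, the function $G$ is smooth and solves the backward heat equation. By It\^o's formula,
$$
\ln\frac{G(s,W_s)}{E_0g}-y^TW_s+\frac s2\|y\|^2=\int_0^s(\mu_x-y)^TdW^0_x-\frac12\int_0^s\|\mu_x-y\|^2dx.
$$
Multiply by $t$, add $\frac12t(1-t)\int_0^s\|\mu_x-y\|^2dx$ and exponentiate. The result is a stochastic exponential, so its mean is at most one.

As $s\to1$, $G(s,W_s)\to g(Z)$ almost surely. This holds by martingale convergence when $y=0$, and for other $y$ by equivalence of the laws. Fatou's lemma and the inequality $\|m_l-y\|^2\le\int_0^1\|\mu_s-y\|^2ds$ now give (\ref{eq:super}). Under $P_y$, $\Lambda_y\sim N(\|y\|^2/2,\|y\|^2)$, so $P_y(\Lambda_y>\lambda(y))\le\alpha$. Hence (\ref{eq:key}) and (\ref{eq:change}) follow as before, with $\cG_l(y)$ a set of pairs consisting of a point and a bridge.

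{\em Part (i).} Draw $L^2$ independent times $s$ with density $1/(2\sqrt{1-s})$, and simulate $W$ at these times. Given $W$, the vector $2\sqrt{1-s}\,\mu_s$ has mean $m_l$ and norm at most $2L$. So its average over these times has mean squared error at most $4$.

At each time, estimate the two expectations in (\ref{eq:ratio}) from $K=dL^4$ queries. The errors $e_1$ of the numerator and $e_2$ of the denominator have mean squares at most $d/K$ and $1/K$. The error of the ratio is at most $L\|e_1\|+L^2|e_2|$, which has bounded mean square. The resulting average $\hat m$ therefore satisfies $E\|\hat m-m_l\|^2=O(1)$. Since $\|y_J\|^2/(2\ln L)\to n\kappa$ in probability, part (i) follows from (\ref{eq:key}) and (\ref{eq:choice}).

{\em Part (ii).} Call $\xi\in\mathbb R^d$ typical if $|\,\|\xi\|^2/d-1|\le d^{-1/4}$. Then $S_l$ is typical with probability tending to one, and $D(\beta\xi)/(d\beta^2)\to1-1/(n\kappa)$ uniformly over typical $\xi$. A ball of radius $\sqrt{d\delta}$ has volume at most $(2\pi e\delta)^{d/2}$. The standard normal density at a typical point is at most $(2\pi e)^{-d/2}e^{o(d)}$. So Lemma \ref{lem:ball} is replaced by
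$$
\sup_vP\left(S_l\mbox{ is typical},\ \|S_l-v\|^2\le d\delta\right)\le\delta^{d/2}e^{o(d)}.
$$
Also $I(X;\theta)=\frac12Ld\ln(1+n\rho/(1-\rho))=o(Ld)$. The derivation of (\ref{eq:acc})--(\ref{eq:infon}) now applies with the trivial bound $A_l\le1$ in place of (\ref{eq:NP}), that is, with $p_n=1$. The role of $R_n$ is played by $\frac12\ln(1/\delta)$, for any fixed $\delta\in(1-1/(n\kappa),1)$. Letting $\delta$ decrease gives both lower bounds.

For the upper bound, keep each class with probability $a$. Store $V_l=xS_l+\sqrt{1-x^2}\,U_l$, with independent $U_l\sim P_0$ and $1/(n\kappa)<x^2<1$. This costs $-\frac d2\ln(1-x^2)$ nats per kept class. Use the same threshold decoder with $w_l=\beta xV_l$. The marginal law of $Z$ is exactly $P_0$, so wrong classes pass with total probability at most $\alpha$. Given $V_J$, the statistic $\Lambda_{w_J}(Z)$ has mean $\|w_J\|^2/2$ and variance at most $\|w_J\|^2$. Since $\|w_J\|^2/(2\ln L)\to n\kappa x^2>1$ in probability, a kept true class passes with probability tending to one. Letting $x^2$ decrease slowly to $1/(n\kappa)$ finishes the proof.

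\pf{Lemma \ref{lem:renyi}}
Let $h$ be the sum. Let $\nu$ be the law on $\{-1,1\}$ proportional to its two terms, and let $v$ be the mean of $\nu$. By direct substitution and Pinsker's inequality,
$$
-\ln h=(1-t)\KL(\nu\|P_y)+t\,\KL(\nu\|P_m)\ge\frac{(1-t)(v-y)^2+t(v-m)^2}2\ge\frac{t(1-t)}2(y-m)^2.
$$

\pf{Lemma \ref{lem:ball}}
Project $v$ onto $[-1,1]^d$ and round its coordinates to a uniform grid in $[-1,1]$ with $\lceil\sqrt d\rceil+1$ points. This increases $\|\xi-v\|^2/d$ by at most $O(d^{-1/2})$ for every $\xi\in\{-1,0,1\}^d$. The pairs $(\xi_j,v_j)$ now have at most $(d+1)^{O(\sqrt d)}=e^{o(d)}$ possible empirical distributions $\nu$.

For a given $\nu$ there are at most $e^{dH_\nu(S\mid V)}$ sequences $\xi$, each of probability at most $e^{-dH_\nu(S)}$. So the probability in the lemma is at most $e^{o(d)}\max_\nu e^{-dI_\nu(S;V)}$. The maximum is over laws on $\{-1,0,1\}\times[-1,1]$ with distortion at most $\delta_n+o(1)$ and first marginal within $o(1)$ of the law of $S$ in (\ref{eq:R}).

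This space is compact, and every weak limit point of such laws is feasible in (\ref{eq:R}). Mutual information is weakly lower semicontinuous, so $I_\nu(S;V)\ge R_n-o(1)$ uniformly over these laws.

\pf{Lemma \ref{lem:clt}}
Let $\xi$ have $k$ non-zero entries, so that $|k-d\tilde q_n|\le2\sqrt{d/\rho}$. Under $P_y$, $\Lambda_y$ is a sum of $k$ independent variables that equal $\ln(1\pm\beta_n)$ with probabilities $(1\pm\beta_n)/2$. Its variance is $(1+o(1))k\beta_n^2\sim d\rho^2/q_n$, which is of the order $\ln L$. Its mean is
$$
k\,c(\beta_n)=d\tilde q_nc(\beta_n)+O\left(\rho^2\sqrt{d/\rho}\right)=d\tilde q_nc(\beta_n)+o(\sqrt{\ln L}).
$$
By the Berry--Esseen theorem, the normal approximation has uniform error $O(k^{-1/2})$. Since $b=o(\sqrt{\ln L})$, the claim follows from (\ref{eq:pn}).

\section*{References}
\begin{description}\setlength{\itemsep}{0pt}\small
\item Ahlswede, R., G\'acs, P. and K\"orner, J. (1976). Bounds on conditional probabilities with applications in multi-user communication. {\it Z. Wahrsch. Verw. Gebiete} {\bf 34}.
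\item Attias, I., Dziugaite, G. K., Haghifam, M., Livni, R. and Roy, D. M. (2024). Information complexity of stochastic convex optimization: applications to generalization, memorization, and tracing. {\it ICML}.
\item Balle, B., Cherubin, G. and Hayes, J. (2022). Reconstructing training data with informed adversaries. {\it IEEE Symposium on Security and Privacy}.
\item Brown, G., Bun, M., Feldman, V., Smith, A. and Talwar, K. (2021). When is memorization of irrelevant training data necessary for high-accuracy learning? {\it STOC}; arXiv:2012.06421.
\item Carlini, N. {\it et al.} (2021). Extracting training data from large language models. {\it USENIX Security}.
\item Csisz\'ar, I. and K\"orner, J. (2011). {\it Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press.
\item Dinur, I. and Nissim, K. (2003). Revealing information while preserving privacy. {\it PODS}.
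\item Eldan, R. (2018). Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. {\it Geom. Funct. Anal.} {\bf 28}.
\item Feldman, V. (2020). Does learning require memorization? A short tale about a long tail. {\it STOC}.
\item Feldman, V., Kornowski, G. and Lyu, X. (2025). Trade-offs in data memorization via strong data processing inequalities. arXiv:2506.01855.
\item Feldman, V., Lyu, X. and Talwar, K. (2026). Lower bounds for memorization, privacy and replicability from not-so-strong data processing inequalities. arXiv:2612.46744.
\item F\"ollmer, H. (1985). An entropy approach to the time reversal of diffusion processes. In {\it Stochastic Differential Systems}. Springer.
\item Gilardoni, G. L. (2010). On Pinsker's and Vajda's type inequalities for Csisz\'ar's $f$-divergences. {\it IEEE Trans. Inform. Theory} {\bf 56}.
\item Haim, N., Vardi, G., Yehudai, G., Shamir, O. and Irani, M. (2022). Reconstructing training data from trained neural networks. {\it NeurIPS}.
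\item Levi, A. and Dagan, Y. (2026). A theoretical reduction from membership inference to reconstruction attacks against learners. arXiv:2611.11680.
\item Shannon, C. E. (1957). Certain results in coding theory for noisy channels. {\it Information and Control} {\bf 1}.
\item Tuncel, E. (2009). Capacity/storage tradeoff in high-dimensional identification systems. {\it IEEE Trans. Inform. Theory} {\bf 55}.
\item Tuncel, E. and G\"und\"uz, D. (2014). Identification and lossy reconstruction in noisy databases. {\it IEEE Trans. Inform. Theory} {\bf 60}.
\item Vu, M. T., Oechtering, T. J., Skoglund, M. and Boche, H. (2021). Uncertainty in identification systems. {\it IEEE Trans. Inform. Theory} {\bf 67}.
\item Westover, M. B. and O'Sullivan, J. A. (2008). Achievable rates for pattern recognition. {\it IEEE Trans. Inform. Theory} {\bf 54}.
\item Wyner, A. D. and Ziv, J. (1973). A theorem on the entropy of certain binary sequences and applications: Part I. {\it IEEE Trans. Inform. Theory} {\bf 19}.
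\item Yao, A. C. (1982). Theory and applications of trapdoor functions. {\it FOCS}.
\end{description}

\end{document}
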